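\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sym}{\operatorname{Sym}}

\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\begin{center}{\bf The Chow Ring of $B\SO(4)$ from Two Orbits in $\proj^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{}
\end{center}

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}
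A complex linear algebraic group $\G$ acting on a smooth variety $X$
has an integral equivariant Chow ring $A^*_\G(X)$ ([T], [EG1]). In
degree $k$ it is $A^k((X\times W)/\G)$, where $W$ is an invariant open
subset of a representation, the action on $W$ is free, and the
complement of $W$ has codimension above $k$. When $X$ is a point we
write $A^*_\G$. This is the Chow ring of the classifying space $B\G$.

Besides the usual formalism of Chern classes ([Fu]), we use three
general properties of these rings (see [EG1] and [MV, \S 2]).
\begin{enumerate}
\item[(i)] Restriction to the base point identifies $A^*_\G(\G/\HH)$
with $A^*_\HH$. If $\B$ is connected and solvable with maximal torus
$\T$, then $A^*_\B=A^*_\T$ is the symmetric algebra on the character
lattice of $\T$.
\item[(ii)] For a smooth invariant divisor $i:D\rarr X$ with complement
$j:U\rarr X$, the sequence
$$A^{*-1}_\G(D)\stackrel{i_*}{\longrightarrow}A^*_\G(X)
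\stackrel{j^*}{\longrightarrow}A^*_\G(U)\longrightarrow 0$$
is exact. Moreover, $i_*(i^*\alpha\cdot\beta)=\alpha\cdot i_*\beta$ and
$i^*i_*\beta=i^*[D]\cdot\beta$.
\item[(iii)] Let $\proj(V)$ be the space of lines in an $n$-dimensional
representation, and let $h=c_1(\oh(1))$. Then $A^*_\G(\proj(V))$ is a
free $A^*_\G$-module with basis $1,h,\ldots,h^{n-1}$, and
$\sum_k c_k(V)h^{n-k}=0$.
\end{enumerate}

For $\Or(n)$ and $\SO(2n+1)$, the Chern classes of the standard
representation generate the Chow ring ([T], [P2]). For $\SO(4)$ one
more class is needed. Write $c_k$ for the Chern classes of the standard
representation $V$ of $\SO(4)$. Choose either irreducible
representation $F$ of dimension $3$, and put
$$f_2=c_2(F), \qquad x=c_2-f_2.$$
The purpose of this note is a short proof of Pandharipande's theorem.

\begin{tm}[{[P1]}]
The classes $c_1,c_2,c_3,c_4,f_2$ generate $A^*_{\SO(4)}$, and
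$$A^*_{\SO(4)}=\Z[c_1,c_2,c_3,c_4,x]/(c_1,\ 2c_3,\ xc_3,\ x^2-4c_4).$$
\end{tm}

The group has two orbits on $\proj(V)$: a quadric surface and its
complement. The class $x$ vanishes on the complement, and this forces
$x$ to be the push-forward of an explicit divisor class on the quadric
(Lemma \ref{key}). That identity gives the generation statement and
both relations involving $x$.

The proof in [P1] resolves the boundary of a space of ruled quadrics
and evaluates six push-forwards by Schubert calculus. Field [Fi] treats
every $\SO(2n)$, using a separate computation of the Chow ring of
$\GL(2n)/\SO(2n)$, a characteristic class $y_n$ of Edidin and Graham
[EG2], and the cohomology of $B\SO(2n)$. The closest earlier work is
the proof of Field's theorem by Molina Rojas and Vistoli [MV]. They cut
$V$ into three strata and argue by induction on the dimension, again
with the class $y_n$. After either general proof, $y_2$ still has to be
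identified with $\pm x$ (see [G, \S 4]). The argument below needs no
Schubert calculation, no induction, no topology, and no class $y_n$.

Several of its ingredients are borrowed. Finding generators by
stratification, and excluding further relations by restriction to a
torus and a finite subgroup, is the method of [V] and [MV]. Lemma
\ref{othree} is due to Totaro [T], and its proof is included for
completeness. The cancellation in Lemma \ref{key} is the standard
patching argument of equivariant theory (see [DV] for its history).
The class $y_2$ is defined in [EG2] by a push-forward from the quadric
to the base. What is added here is to push forward only as far as
$\proj(V)$, to recognize the result as $x$, and to read the presentation
off the projective bundle formula.

\section{\bf{The Quadric Surface}}
From now on $\G=\SO(4)$. We use the usual model (see [FH]):
$$V=E_1\otimes E_2,\qquad
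\G=\big(\SL(E_1)\times\SL(E_2)\big)/\{\pm(1,1)\},$$
where $E_1,E_2$ are copies of $\com^2$ and the quadratic form $q$ is
the determinant. The irreducible $3$-dimensional representations of
$\G$ are the two summands of
$$\wedge^2V\cong\Sym^2E_1\oplus\Sym^2E_2.$$
Number the factors so that $F=\Sym^2E_1$.

Since $\det V$ is trivial and $V\cong V^*$, we have
\begin{equation}\label{easy}
c_1=0,\qquad 2c_3=0.
\end{equation}
By (iii), we may regard $A^*_\G$ as a subring of $A^*_\G(\proj(V))$,
where
\begin{equation}\label{pb}
h^4+c_2h^2+c_3h+c_4=0.
\end{equation}
Let $i:Q\rarr\proj(V)$ be the quadric $q=0$, and let $j:U\rarr\proj(V)$
be its complement. The form $q$ is an invariant section of $\oh(2)$, so
\begin{equation}\label{class}
i_*1=[Q]=2h.
\end{equation}

\begin{lm}\label{closed}
$A^*_\G(Q)$ is a polynomial ring $\Z[s,t]$ on two classes of degree
$1$, with
$$i^*h=s,\quad i^*c_2=-s^2-t^2,\quad i^*c_3=0,\quad
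i^*c_4=s^2t^2,\quad i^*x=2st.$$
\end{lm}
\bpf
The surface $Q=\proj(E_1)\times\proj(E_2)$ is $\G/\B$ for a Borel
subgroup $\B$. By (i), $A^*_\G(Q)=A^*_\T$ for a maximal torus
$\T\subset\B$. Let $\pm a$ and $\pm b$ be the weights of $E_1$ and
$E_2$, with signs chosen so that the lines fixed by $\B$ have weights
$-a$ and $-b$. The characters of $\T$ are the $ma+nb$ with $m+n$ even.
They have the basis
$$s=a+b,\qquad t=a-b.$$
The fiber of $\oh(1)$ at the base point has weight $s$. The weights of
$V$ are $\pm s,\pm t$, and those of $F$ are $0,\pm(s+t)$. Hence
$i^*c(V)=(1-s^2)(1-t^2)$ and $i^*f_2=-(s+t)^2$.
\epf

\section{$B\Or(3)$}
Fix a line $L\in U$ and write $V=L\oplus N$ with $N=L^\perp$. By Witt's
theorem, $\Or(V)$ is transitive on $U$. The reflection in $N$ preserves
$L$, so $\G$ is transitive as well. The stabilizer of $L$ in $\G$ is
$$\{\det(g)\oplus g\ :\ g\in\Or(N)\}\cong\Or(3).$$
Thus $A^*_\G(U)=A^*_{\Or(3)}$ by (i), and $j^*h=-c_1(L)$. Put
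$d_k=c_k(N)$.

\begin{lm}\label{othree}
The classes $d_1,d_2,d_3$ generate $A^*_{\Or(3)}$, and
$A^*_{\Or(3)}/(2)$ is the polynomial ring $\FF_2[d_1,d_2,d_3]$.
\end{lm}
\bpf
Take $W$ to be the space of linear injections $N\rarr\com^m$, with $m$
large. A point of $W/\Or(3)$ is a $3$-dimensional subspace of $\com^m$
together with a non-degenerate quadratic form on it. So $W/\Or(3)$ is
open in the vector bundle $\Sym^2S^*$ over the Grassmannian, where $S$
is the tautological sub-bundle. Its Chow ring is therefore a quotient
of that of the Grassmannian, and is generated by the classes
$c_k(S)=d_k$.

The classifying space of the diagonal subgroup
$\{\pm1\}^3\subset\Or(3)$ is approximated by the $(\com^*)^3$-bundle
over $(\proj^m)^3$ attached to the squares of the three tautological
line bundles. Its Chow ring modulo $2$ is thus $\FF_2[u_1,u_2,u_3]$.
The $d_k$ restrict to the elementary symmetric polynomials in
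$u_1,u_2,u_3$, which are algebraically independent.
\epf

\begin{lm}\label{open}
The following statements hold.
\begin{enumerate}
\item[(a)] $j^*x=0$.
\item[(b)] The restrictions of $h,c_2,c_3,c_4$ generate $A^*_\G(U)$.
\item[(c)] The classes $c_2,c_3,c_4$ are algebraically independent over
$\FF_2$ in $A^*_\G/(2)$.
\end{enumerate}
\end{lm}
\bpf
(a) As representations of $\Or(3)$, we have $L\cong\det N$ and
$L^{\otimes2}\cong\com$. In particular,
$\wedge^2N\cong N^*\otimes\det N\cong N\otimes L$. So
$\wedge^2V=(N\otimes L)\oplus\wedge^2N$ consists of two copies of the
irreducible representation $N\otimes L$. Its $3$-dimensional
subrepresentation $F$ must then be isomorphic to $N\otimes L$, and
$$V\otimes L\cong\com\oplus F.$$
Since $c_1=0$ and $2c_1(L)=0$, second Chern classes give
$$j^*f_2=c_2(V\otimes L)=j^*c_2+6c_1(L)^2=j^*c_2.$$

(b) The Whitney formula $c(N)=j^*\big(c(V)/(1-h)\big)$ expresses the
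generators $d_k$ in terms of the stated classes.

(c) By (b) and (\ref{pb}), the ring $\FF_2[d_1,d_2,d_3]$ is finite over
the subalgebra generated by the images of $c_2,c_3,c_4$. This
subalgebra therefore has transcendence degree $3$, so its three
generators are algebraically independent.
\epf

\section{\bf{Generators and Relations}}
\begin{lm}\label{key}
$x=i_*t$ in $A^2_\G(\proj(V))$.
\end{lm}
\bpf
By Lemma \ref{open}(a) and (ii), $x=i_*\beta$ for some
$\beta\in\Z[s,t]$. Restrict to $Q$. By Lemma \ref{closed} and
(\ref{class}),
$$2st=i^*x=i^*i_*\beta=2s\beta.$$
Since $\Z[s,t]$ is a domain, $\beta=t$.
\epf

We first find the generators. Let $R\subset A^*_\G$ be the subring
generated by $c_2,c_3,c_4,x$. Since
\begin{equation}\label{squares}
s=i^*h,\qquad t^2=-i^*(h^2+c_2),
\end{equation}
every element of $\Z[s,t]$ has the form $i^*\alpha+t\cdot i^*\alpha'$
with $\alpha,\alpha'\in R[h]$. Its push-forward is $2h\alpha+x\alpha'$.
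Hence $R[h]$ contains the kernel of $j^*$. By Lemma \ref{open}(b),
$R[h]$ also maps onto $A^*_\G(U)$. Together with (\ref{pb}), this shows
$$A^*_\G(\proj(V))=R[h]=R+Rh+Rh^2+Rh^3.$$
But $1,h,h^2,h^3$ is a basis over $A^*_\G$. Comparing coefficients of
$1$ gives $A^*_\G=R$.

Next come the relations. Two of them are in (\ref{easy}). The other two
follow from Lemma \ref{key} by the projection formula:
\begin{align*}
xc_3&=i_*(t\cdot i^*c_3)=0,\\
x^2&=i_*(2st^2)=-4h^2(h^2+c_2)=4c_3h+4c_4=4c_4.
\end{align*}
The last three equalities use, in order, (\ref{squares}) with
(\ref{class}), then (\ref{pb}), then (\ref{easy}).

Finally, we check that there are no others. Let $I$ be the ideal in
Theorem 1, and let $P\in\Z[c_1,c_2,c_3,c_4,x]$ be a polynomial that
vanishes in $A^*_\G$. Reducing modulo $I$, we may assume
$$P=p_0(c_2,c_4)+x\,p_1(c_2,c_4)+c_3\,r(c_2,c_3,c_4).$$
Restriction to $Q$ gives
$$p_0(-s^2-t^2,\,s^2t^2)+2st\,p_1(-s^2-t^2,\,s^2t^2)=0$$
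in $\Z[s,t]$. The first term is even in $t$ and the second is odd, so
both vanish. As $s^2+t^2$ and $s^2t^2$ are algebraically independent,
$p_0=p_1=0$. Thus $c_3r$ vanishes in $A^*_\G$. By Lemma \ref{open}(c),
every coefficient of $r$ is even, so $P\in(2c_3)\subset I$. This
completes the proof of Theorem 1.

\end{document}
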